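# Fréchet Paths in Complexes in Subquadratic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Har-Peled and Raichel showed that, given two simplicial complexes of size $n$ with a start and an end vertex in each, the connecting paths of minimum Fréchet distance can be found in $O(n^2)$ time. For $k$ complexes their algorithm takes $O(n^k)$ time. We solve both problems exactly, with high probability, in $n^k(\log\log n)^{O(1)}/\log n$ expected time. The complexes are arbitrary, and the result covers the mean curve and all the other cost functions in their applications.

The optimal motion is returned as a string of moves. For this output the running time is optimal up to the $\log\log n$ factors, since $\Omega(n^k)$ moves may be needed.

## 1 Introduction

Suppose that a person and a dog are each confined to a domain, such as a road network, a polygon or a mesh, and that each has a destination. Which routes, and which schedule, allow the shortest leash? The standard solution searches a graph with one node for every pair of simplices. In this paper we show that the answer can be found without spending constant time per pair.

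**Previous Work.** Alt and Godau [AG95] gave near-quadratic algorithms for the monotone and the weak Fréchet distance of two curves. Har-Peled and Raichel [HR12] extended the weak version to complexes. Their main theorem finds optimal paths in two complexes in $O(n^2)$ time. For $k$ complexes, and a cost that is convex on each product of simplices, it takes $O(n^k)$ time. To our knowledge, neither bound has been improved for general complexes.

More is known for two curves. Buchin et al. [BBMM17] solve the weak decision problem in $O(n^2(\log\log n)^5/\log^2n)$ time. For the monotone distance, following Cheng and Huang [CH25], Chan and Hair [CH26] obtained $n^2(\log\log n)^{O(1)}/\log^2n$ time. These algorithms cut a grid into blocks with small boundaries. A complex may be an expander, and then no such blocks exist.

A polynomial saving for $k=2$ would refute the Orthogonal Vectors conjecture [BOS19]. That conjecture remains open despite the announced refutations of SETH; see [Chu26].

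**Our Contribution.** For every fixed $k\ge2$ we compute an optimal motion in $k$ arbitrary complexes in expected time
$$\frac{n^k(\log\log n)^{O(1)}}{\log n}$$
(Theorem 5.2). Unlike the algorithm of [HR12], ours is Monte Carlo. It runs on the real RAM with logarithmic-size integer words, as in [CH26]. The cost must be semi-algebraic, which is true of the Fréchet distance and of every application in [HR12].

Three lower bounds accompany the theorem.

- (A) An optimal motion may need $\Omega(n^k)$ moves, so writing them down takes $\Omega(n^k/\log n)$ time.
- (B) For a convex cost given only by an oracle, $\Omega(n^k)$ time is necessary.
- (C) A polynomial saving for any $k$, even for the optimal value alone, would speed up the simulation of space-bounded machines exponentially.

The main step is a connectivity computation in the free space. We assign the free cells to a sparse set of nearby *roots*, and repeatedly cluster the roots using sampled edges. Edges inside a cluster are discarded many at a time. Where the free space expands too quickly for this to help, the clusters are large and contain random *hubs*. We connect the hubs by matrix multiplication, without listing the edges between them.

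Several ingredients come from earlier work. Lemma 2.2 is a form of the semi-algebraic regularity lemma of Fox, Pach and Suk [FPS16]. Lemma 3.1 rests on the rectangle property of communication protocols. We use packed sorting [AH97], layered breadth-first search [MR99], a hierarchy of samples as in [TZ05], ball growing [Awe85], and edge sampling in the spirit of [KKT95]. Lemma 3.3 uses the graph sketches of Ahn, Guha and McGregor [AGM12]; sketches with a product structure appear in [DP17]. Reducing optimization to only $O(\log\log n)$ decisions is also a key step in [CH26].

**Organization.** Section 2 reduces the geometry to short labels. Section 3 develops tools for processing many cells at once, and Section 4 uses them to contract the free space. Section 5 proves the main theorem and lists applications. Section 6 contains the lower bounds.

## 2 Preliminaries

### 2.1 Complexes and Motions

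Throughout, $k\ge2$ and $d$ are constants. A *complex* is a connected abstract simplicial complex whose vertices are mapped to $\mathbb R^d$, affinely independently within each simplex. Different simplices may overlap in space. The *size* of a complex is its number of simplices.

We are given complexes $\mathcal C_1,\dots,\mathcal C_k$, each with a start and an end vertex. We are also given a continuous function $f$ on $\mathcal C_1\times\dots\times\mathcal C_k$ that is convex on each product of simplices. A *motion* is a path in the product from the start tuple to the end tuple. Its *cost* is the maximum of $f$ along it. The Fréchet problem is the case $k=2$, $f(p,q)=\|p-q\|$.

The *elevation* of a tuple of simplices is the minimum of $f$ on their product. Two tuples are *adjacent* if they differ in one position, where one simplex is a face of the other.

**Lemma 2.1** ([HR12, Section 3]). *The optimal cost is the minimum, over walks of adjacent tuples from the start to the end, of the largest elevation on the walk. Joining minimizers of $f$ in consecutive tuples by segments turns a walk into a motion of that cost.*

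We call the cost *semi-algebraic* if the elevation is a fixed semi-algebraic function of $O(1)$ reals stored with each simplex. By quantifier elimination, this holds whenever $f$ is a fixed semi-algebraic function of the $k$ positions. Two elevations can then be compared in constant time.

### 2.2 The Cell Graph

The face-incidence graph of $\mathcal C_i$ has linear size. Replace each of its nodes by a path of copies, one for each incident edge. The edges of the new graph split into three matchings: the original edges, and the odd and even edges of the paths. View each matching as an involution that fixes unmatched nodes. After adding isolated copies and increasing $n$ by a constant factor, each of the $k$ graphs has node set $[n]$, where $n$ is a sufficiently large power of four.

A *cell* is a point of $[n]^k$, and it inherits the elevation of its simplices. A *move* applies one of the three involutions to one coordinate. Let $\Sigma$ be the set of the $3k$ moves. A string $\omega$ of moves defines a walk from any cell $x$, and we denote its end by $x\omega$. The map $x\mapsto x\omega$ permutes each coordinate separately, and the reversed string inverts it.

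The copies of a tuple are connected, so Lemma 2.1 applies to this graph. Let $s$ and $t$ be copies of the start and end tuples. Order the cells by elevation, breaking ties lexicographically, and put
$$F_z=\{x: x\preceq z\}.$$
We seek the least $z^*$ such that $F_{z^*}$ contains a walk from $s$ to $t$.

We write
$$N=n^k,\qquad M=N/\log n,\qquad \lambda=\lceil\log\log n\rceil ,$$
and $\tilde O(\cdot)$ hides powers of $\lambda$. "With high probability" (w.h.p.) means with probability at least $1-n^{-c}$, for any prescribed constant $c$.

A string is *short* if it has at most $w=\lfloor(\log n)/100\rfloor$ bits. We tabulate the operations we need on short strings, including the action of every short $\omega$ on every coordinate value. This takes $O(n^{1.1})$ time, after which $x\omega$ is available in constant time. Explicit sets of cells are kept in hash tables.

### 2.3 Labels

A *box* is a set $X_1\times\dots\times X_k$ with arbitrary sides $X_i\subseteq[n]$. A *$\beta$-bit labeling* gives each value of each coordinate a label of $\beta$ bits. We always have $\lambda\le\beta\le\lambda^{O(1)}$. The label of a cell is the tuple of the labels of its coordinates. The cells with a given label form a *label box*, and there are $n^{o(1)}$ such boxes. A set is *labeled* if it is a union of label boxes.

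**Lemma 2.2.** *Given a cell $z$, one can compute in $n^{k-1}\log^{O(1)}n$ expected time an $O(\lambda)$-bit labeling and labeled sets $A_z\subseteq F_z\subseteq A'_z$ with $|A'_z\setminus A_z|=O(N/\log^2n)$.*

*Proof.* Regard the index $x_i$ as one more real stored with its simplex. Membership in $F_z$ is determined by the signs of $O(1)$ polynomials of bounded degree. Lift the data of $x_i$ to its vector $\hat x_i$ of monomials of bounded degree. Each polynomial becomes a function $P(\hat x_1,\dots,\hat x_k)$ that is affine in each argument.

We use cuttings [Cla87, CF90]. Given $m$ affine functions in constant dimension and a parameter $q$, a bounding simplex can be partitioned into $q^{O(1)}$ relatively open simplices, on each of which all but $m/q$ functions have constant sign. This takes $mq^{O(1)}$ expected time. We take $q=\log^2n$.

For $i=1,\dots,k$ in turn, we assign to each $x_i$ a simplex $\sigma_i(x_i)$ containing $\hat x_i$, and use its name as the label. These simplices come from a cutting for the $O(n^{k-1})$ functions
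$$y\mapsto P(v_1,\dots,v_{i-1},y,\hat x_{i+1},\dots,\hat x_k).$$
Here we take, with multiplicity, one function for each $P$, each $(x_j)_{j\ne i}$, and each choice of vertices $v_j$ of $\sigma_j(x_j)$ for $j<i$. Call a cell $x$ *bad* if, at some stage $i$, one of its functions has nonconstant sign on $\sigma_i(x_i)$. There are $O(N/q)$ bad cells.

Suppose $x$ is not bad and $P(\hat x_1,\dots,\hat x_k)\ge0$. Induction on $i$ and continuity give $P(v_1,\dots,v_i,\hat x_{i+1},\dots,\hat x_k)\ge0$ for all choices of vertices. The same holds with $\le$ in place of $\ge$.

Call a label box *decided* if, for each $P$, the values $P(v_1,\dots,v_k)$ are all nonnegative or all nonpositive. We have shown that undecided boxes contain only bad cells. On a decided box each $P$ has constant sign, because its values are combinations of the vertex values with strictly positive coefficients. Let $A_z$ be the union of the decided boxes inside $F_z$, and add the undecided boxes to obtain $A'_z$. ∎

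We also need random sets that are unions of few boxes. Choose independent uniformly random functions $g_i:[n]\to\mathbb Z_q$, and let
$$Z(q)=\{x: g_1(x_1)+\dots+g_k(x_k)=0\}.$$
This is a union of $q^{k-1}$ boxes.

**Observation 2.3.** *The sums $\sum_i g_i(x_i)$ for different cells are uniform and pairwise independent. Hence $Z(q)$ has expected size $N/q$. By Chebyshev's inequality, it misses a fixed set of at least $2q$ cells with probability at most $1/2$.*

## 3 Processing Many Cells at Once

### 3.1 Local Procedures

A *local procedure* is a deterministic procedure that runs in polylogarithmic time and learns about its start cell $x$ only through at most $\log n$ adaptive *probes*. A probe names a string $\omega$. Its answer consists of the label of $x\omega$ and, for each $i$, the index of the first probe whose cell has the same $i$th coordinate as $x\omega$. An answer has $O(\beta)$ bits, and the answers reveal which probed cells coincide. Their concatenation is the *transcript* of $x$.

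**Lemma 3.1.** *Consider a local procedure whose transcripts have at most $b\le w$ bits.*

*(i) The cells with a given transcript form a box. The sides of all these boxes can be found in $2^bn^{1+o(1)}$ time.*

*(ii) For a labeled set $S$, a packed table of the transcripts of all cells of $S$, with constant access time, can be built in $O(|S|b/w+n^{k-1/2})$ time.*

*Proof.* (i) A transcript determines the strings that are probed. Once they are fixed, agreement with the transcript is a separate condition on each $x_i$. Test all $kn$ coordinate values against every candidate transcript.

(ii) Pad transcripts to $b$ bits and let $B=\lfloor w/b\rfloor$. Divide each label class of the last coordinate into ordered groups of $B$ values, padding the final group by repetition. For each label box in $S$, the table has one word for every choice of $x_1,\dots,x_{k-1}$ and a group. This word holds the corresponding $B$ transcripts.

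By (i), the table positions that should hold a given word form a product set, whose sides can be found in $n^{1+o(1)}$ time. Go through the at most $2^w$ possible words and write each into its positions. Every position is written once, and there are $|S|/B+n^{k-1+o(1)}$ positions. The remaining work is $2^wn^{1+o(1)}$. ∎

### 3.2 Packed Lists

A *list* is a collection of records $(x,v)$, where $x$ is a cell and $v$ has $\lambda^{O(1)}$ bits. Each cell has $O(1)$ records.

Split $[n]$ into intervals whose length is a power of two $g=\Theta(\log^2n)$. A *tile* is a product of $k$ intervals. Each tile stores its records sorted by cell and packed into short strings, with a cell represented by its $O(\lambda)$-bit offset in the tile. A list of $m$ records thus occupies $\tilde O(m/\log n+N/g^k)$ words. Converting from or to unpacked records takes an additional $O(1)$ time per record. The list of all cells is built in $\tilde O(M)$ time by copying one tile.

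**Lemma 3.2.** *On lists with $m$ records in total, each of the following takes $\tilde O(m/\log n+N/\log^2n)$ time.*

*(i) For a given move $a$, replace every record $(x,v)$ by $(xa,v)$.*

*(ii) Merge $O(1)$ lists, and replace the records of each cell by a tabulated function of these records and the label of the cell.*

*Proof.* Merge sort with table lookup sorts a packed tile of $m'$ records, by any field, in $\tilde O(1+m'/\log n)$ time. Indeed, there are $O(\lambda)$ passes, and a lookup advances a merge by $\log n/\lambda^{O(1)}$ records.

Sort each tile by its $i$th offset and cut it into $g$ slices, one for each value of $x_i$. There are $N/g^{k-1}\le N/g$ slices in total. If $a$ acts on coordinate $i$, all records of a slice go to the same tile and receive the same new $i$th offset. We therefore rewrite and transfer each slice a word at a time, and sort the tiles again. This proves (i).

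In the same way we can append the label of $x_i$ to all records of a slice, for each $i$. Part (ii) is then a merge followed by a scan with table lookup. ∎

### 3.3 Connecting a Sparse Set of Cells

Fix a labeled set $F$. A *link* is a pair $(x,\omega)$ such that $\omega$ is short and its walk from $x$ stays in $F$. We regard a link as an undirected edge between $x$ and $x\omega$.

We use Coppersmith's theorem [Cop82] (see also [Wil14]): over a prime field of size polynomial in $m$, an $m\times m^{0.1}$ matrix and an $m^{0.1}\times m$ matrix can be multiplied in $m^2\log^{O(1)}m$ time.

**Lemma 3.3.** *There is a constant $c_0=c_0(k)$ with the following property. Let $W$ be a union of polylogarithmically many boxes whose sizes sum to $V$, and let $L\beta=o(\log n)$. In $O(V\log^{c_0}n+n^{k-1/3})$ time one can compute at most $V$ links such that, w.h.p., any two cells of $W$ joined by a walk in $F$ of length at most $L$ are connected by these links.*

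*Proof.* A *connection* consists of a walk $(x,\omega)$ in $F$ with $|\omega|\le L$, one of the given boxes containing its tail $x$, and one containing its head $x\omega$. There are $n^{o(1)}$ choices for $\omega$ and the two boxes, and we encode the choice as $x_0\in[n]$. A connection is thus a point $(x_0,\dots,x_k)\in[n]^{k+1}$.

Work modulo a prime between $2n$ and $4n$. Suppose connections have weights of the form $\prod_{i=0}^k\phi_i(x_i)$. Let $D(y)$ be the total weight of the connections with tail $y$, minus that of the connections with head $y$.

*Evaluating $D$ on $W$.* Fix $x_0$ and the sequence of labels along the walk. The tails of the matching connections form a box, and so do their heads. Since $\omega$ permutes each coordinate separately, the weight is a product over the coordinates of either end. There are $n^{o(1)}$ label sequences, so in $n^{1+o(1)}$ time we obtain an expression
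$$D(y)=\sum_\tau\ \prod_{i=1}^k u_{\tau,i}(y_i)$$
with $n^{o(1)}$ terms.

To evaluate it on a box $X$, split the first two sides into pieces of size at most $\sqrt n$. Fix one piece of each, and fix the other coordinates. What remains is the product of a $\sqrt n\times n^{o(1)}$ matrix and an $n^{o(1)}\times\sqrt n$ matrix, which takes $n\log^{O(1)}n$ time. The box needs $|X|/n+O(n^{k-3/2})$ such products. Thus $D$ is evaluated on $W$ in $V\log^{O(1)}n+n^{k-1/2+o(1)}$ time.

*Finding links.* We maintain a partition of $W$ into groups, starting from singletons. A connection *leaves* a group if exactly one of its ends is in the group. When $D$ is summed over a group, only the connections leaving it contribute.

In each round, draw fresh random sets $Y_{i,j}\subseteq[n]$ for $0\le i\le k$ and $1\le j\le\log n+1$, including each element independently with probability $2^{-j}$. For every product $Y=Y_{0,j_0}\times\dots\times Y_{k,j_k}$, compute the group sums for the weights $\mathbf 1_Y,\,x_0\mathbf 1_Y,\dots,x_k\mathbf 1_Y$. If $Y$ contains exactly one connection leaving a group, the sums are $\pm(1,x_0,\dots,x_k)$ and reveal that connection. We check every candidate obtained in this way by following its walk.

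For a nonempty $P\subseteq[n]$, choose $j$ with $1/4<|P|2^{-j}\le1/2$. Then $|P\cap Y_{i,j}|=1$ with probability at least $1/8$. Apply this to the projection on coordinate $0$ of the connections leaving a group. Then apply it to the projection of the survivors on coordinate $1$, and so on. It follows that a group with a leaving connection finds one with probability at least $8^{-k-1}$.

Merge groups along the connections found, keeping one link per merge. The expected number of groups with a leaving connection falls by a constant factor in each round. Hence w.h.p. none remains after $O(\log n)$ rounds. The total number of evaluations of $D$ is $O(\log^{k+2}n)$. ∎

## 4 Contracting the Free Space

In this section, $F$ is a labeled set for an $O(\lambda)$-bit labeling, and $T\subseteq F$ is an explicit set of *terminals*. We construct a small graph of links that preserves connectivity among the terminals. Distances and components of cells refer to the graph induced on $F$.

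### 4.1 Roots

Let $r=2^J$ be the largest power of two not exceeding $(\log n)/\lambda^{10}$. Let $S_0=[n]^k$. For $1\le j\le J$, let $S_j$ be the union of $\lambda$ independent copies of $Z(2^j)$. We append the random values that define these sets to the labels, which adds $O(\lambda^3)$ bits. Colors will be appended later, and at all times $\beta=O(\lambda^6)$.

The *level-$j$ search* from $y\in F$ is a breadth-first search in $F$ that tries the moves in a fixed order and counts $y$ as the first cell discovered. It ends in one of three ways.

- It *succeeds* when it discovers a cell of $S_j$.
- It is *stuck* if it has discovered $2^{j+1}$ cells, none of them in $S_j$.
- Otherwise, it *exhausts* the component of $y$.

A successful search finds the end of the lexicographically first shortest walk from $y$ to $S_j$.

Starting at $x\in F$, run the searches of levels $1,\dots,J$, each from the cell found by the previous one. If all succeed, the last cell found is the *root* $\rho(x)$. If a search is stuck, stop and let $\rho(x)$ be the start of that search. If a search exhausts its component, $x$ has no root. In a component with at least $2r$ cells, every cell has a root.

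The searches give a string $p(x)$ of fewer than $4r$ moves leading from $x$ to $\rho(x)$. A local procedure computes it with $O(r)$ probes. Let $\mathcal R$ consist of $S_J\cap F$ and, for every $j$, the cells of $S_{j-1}\cap F$ whose level-$j$ search is stuck. This set contains every $\rho(x)$, and we call all its members roots.

**Lemma 4.1.** *The expected size of $\mathcal R$ is $\tilde O(M)$. In $\tilde O(M)$ expected time one can list $\mathcal R$ and build tables that return $\rho(x)$ and $p(x)$, for any $x\in F$, in $O(\lambda)$ time.*

*Proof.* We have $\mathbb E|S_j|\le\lambda N/2^j$. The breadth-first order from a cell does not depend on $S_j$. So by Observation 2.3, its level-$j$ search is stuck with probability at most $2^{-\lambda}$. Thus $\mathbb E|\mathcal R|\le\lambda N/r+JM$.

The level-$j$ search has transcripts of $O(2^j\beta)=o(\log n)$ bits. By Lemma 3.1(ii), tabulating it on $S_{j-1}\cap F$ takes $O(\lambda\beta N/w)$ expected time. A scan of the packed tables lists the stuck cells, and a query makes one lookup per level. ∎

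The *root graph* has vertex set $\mathcal R$. For every $x\in F$ and $a\in\Sigma$ such that $xa\in F$ and both cells have roots, it has an *arc* $(x,a)$ from $\rho(x)$ to $\rho(xa)$. Loops and parallel arcs are kept. Every arc has a reverse arc $(xa,a)$. Using the tables, an arc is converted in $O(\lambda)$ time to a link of at most $8r$ moves between its ends.

**Lemma 4.2.** *Every root is incident to at most $\Delta$ arcs, for an integer $\Delta=2^{O(\lambda^3)}$ with $\Delta\ge2$.*

*Proof.* Fix a cell $c\in F$, and let $B(x,\ell)$ denote the ball of radius $\ell$ about $x$. Let $X_\ell$ be the set of cells $x$ at distance exactly $\ell$ from $c$ that satisfy $|B(x,\ell-1)|\le2r$. If a search from $x\ne c$ finds $c$, then $x\in X_\ell$ for some $\ell\le2r$.

For $\ell\ge3$, put $\ell'=\lceil(\ell+1)/2\rceil$. Map each $x\in X_\ell$ to the cell $y$ at distance $\ell'$ from $c$ on a shortest path from $c$ to $x$. Since $B(y,\ell'-1)\subseteq B(x,\ell-1)$, we have $y\in X_{\ell'}$. Every cell with the same image as $x$ is within distance $2(\ell-\ell')\le\ell-1$ of $x$. Hence $|X_\ell|\le2r|X_{\ell'}|$.

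Iterating $O(\log r)$ times gives $|X_\ell|=2^{O(\lambda^2)}$. So at each level, $c$ is found from $2^{O(\lambda^2)}$ cells. There are $J\le\lambda$ levels, and therefore each root has $2^{O(\lambda^3)}$ preimages under $\rho$. ∎

The next lemma lets every cell learn a few bits from its root in less than constant time per cell.

**Lemma 4.3.** *Given a value $v(c)$ of $\lambda^{O(1)}$ bits for each $c\in\mathcal R$, the packed list of all records $(x,v(\rho(x)))$ can be computed in $\tilde O(M+|\mathcal R|)$ time.*

*Proof.* For $y\in S_j\cap F$, let $v_j(y)$ be the value of the root obtained by running levels $j+1,\dots,J$ from $y$. If there is no such root, let $v_j(y)=\bot$. We know $v_J$, and we want $v_0$.

To obtain $v_{j-1}$ from $v_j$, run a breadth-first search from all of $S_j\cap F$ at once, to depth $2^{j+1}$. Each layer is a packed list, and layer $0$ carries the values $v_j$. To form the next layer, apply all moves to the current one. Discard the cells outside $F$ and those in the current or the previous layer; as the graph is undirected, no earlier layer can occur. If several records reach a cell, keep the one that used the first move in the fixed order.

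By induction, each cell reached receives the value at the end of its lexicographically first shortest walk to $S_j$. The layers are disjoint and there are $O(r)$ of them. So by Lemma 3.2, forming them and merging them in a balanced tree takes $\tilde O(M+rN/\log^2n)=\tilde O(M)$ time.

Now restrict the result to $S_{j-1}\cap F$. A cell whose search succeeds has the correct value. Give each stuck cell $y$ the value $v(y)$. The remaining cells were not reached, and they receive $\bot$ by a merge with the list of all cells. This yields $v_{j-1}$, and there are at most $\lambda$ levels. ∎

### 4.2 Colors

The name of a root is too long to distribute by Lemma 4.3, so we use short random colors instead. Nearby roots will sometimes have the same color. We find all such collisions in advance.

With $c_0$ an integer as in Lemma 3.3, set
$$K=\log^{c_0+2}n,\qquad h=\lceil\log(2K\Delta+1)\rceil=O(\lambda^3),\qquad Q=\Delta^{2h+1}\log n.$$
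The *color* of $x$ is $\chi(x)=\sum_i\chi_i(x_i)\bmod Q$, for fresh random functions $\chi_i:[n]\to\mathbb Z_Q$. Appending the $\chi_i$ to the labels adds $O(\lambda^6)$ bits. Our choice of $r$ gives
$$hr\beta=o(\log n).\tag{1}$$
Two distinct roots are *twins* if they have the same color and are joined by a walk of at most $2h+1$ arcs.

**Lemma 4.4.** *In $\tilde O(M)$ expected time one can compute a link between every pair of twins.*

*Proof.* The root graph has $O(N\Delta^{2h+1})$ nonempty walks of at most $2h+1$ arcs, and it is independent of $\chi$. Hence the expected number of such walks with distinct ends of equal color is $O(M)$. We list exactly these walks.

Describe a walk $(y_1,a_1),\dots,(y_\ell,a_\ell)$ by the sequence of triples $(p(y_i),a_i,p(y_ia_i))$. There are $2^{O(hr)}=n^{o(1)}$ possible descriptions. A description and $y_1$ determine the walk, because
$$y_{i+1}\,p(y_{i+1})=y_i\,a_i\,p(y_ia_i).$$

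For a fixed description, a local procedure started at $y_1$ can check with $O(hr)$ probes that the description is valid and that the ends are distinct and of equal color. By (1), its transcripts have $o(\log n)$ bits. Lemma 3.1(i) therefore finds the accepting boxes of all descriptions in $n^{1+o(1)}$ time. Enumerating their cells lists each desired walk once, and its description gives a link of $O(hr)$ moves. ∎

### 4.3 Algorithm

Put $\mu=\max(|\mathcal R|,M)$ and $m=\lceil16\mu\ln(2\Delta+2)\rceil$. We build a graph $H$ of links.

**(A)** Add the links between twins. Using Lemmas 4.3 and 3.2, form the packed list $E$ of all arcs.

**(B)** While $|E|>m$, perform the following round.

1. Sample $m$ arcs of $E$ uniformly without replacement, and add their links to $H$. Directions are ignored in the next two steps.
2. Partition $\mathcal R$ into clusters as follows. Pick an unclustered root as a *leader*, and grow a ball around it one layer at a time, using sampled arcs and unclustered roots. Stop at the first radius less than $h$ at which the sampled arcs from the ball to other unclustered roots are no more numerous than the sampled arcs inside it. The ball is then a *small* cluster. If there is no such radius, the ball of radius $h$ is a *large* cluster. Repeat until all roots are clustered.
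3. *Flag* every root that lies in a large cluster or is joined to one by a sampled arc.
4. Give each root a value consisting of its flag and its leader's color. Delete from $E$ every arc whose ends are both flagged or have leaders of equal color.

**(C)** Add the links of the arcs remaining in $E$.

**(D)** Let the set $W$ of *hubs* be the union of $\Theta(\log n)$ fresh copies of $Z(K)$. Add the links given by Lemma 3.3 for $W$ and $L=8r(4h+3)$. The lemma applies by (1).

**(E)** From each terminal, run a breadth-first search in $F$. If it discovers $2r$ cells, stop and link the terminal to its root. Otherwise, add a spanning tree of its component.

### 4.4 Analysis

#### 4.4.1 Running Time

**Lemma 4.5.** *Each round deletes at least a quarter of $E$ with probability at least $1-2^{-\mu}$.*

*Proof.* The *outcome* of a round is its partition into clusters together with its flags. An outcome *settles* an arc if the ends of the arc are in the same cluster or are both flagged. Every settled arc is deleted.

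An unsettled sampled arc has no end in a large cluster, so it joins two small clusters. Charge it to the one created first. By the stopping rule, a cluster is charged at most the number of sampled arcs inside it. Thus the outcome always settles at least half of the sample.

An outcome is determined by giving, for each root, its flag and the arc to its parent in its cluster, if it has one. By Lemma 4.2 there are at most $(2\Delta+2)^\mu$ possible outcomes. Fix one that settles less than a quarter of $E$. By Hoeffding's inequality for sampling without replacement, it settles half of the sample with probability at most $e^{-m/8}\le(2\Delta+2)^{-2\mu}$. A union bound completes the proof. ∎

Initially $|E|=O(N)$, and $m\ge M$. So there are $O(\lambda)$ rounds, both in expectation and w.h.p.

To draw a sample, choose $m$ distinct ranks, radix sort them, and scan the packed list $E$. Lemma 4.1 gives the ends and the link of each sampled arc. Clustering and flagging take $O(m)$ time, since a root's arcs are scanned only when it joins a cluster. For the deletions, distribute the values by Lemma 4.3. Then use Lemma 3.2 to bring the value at $xa$ to $x$, for each move $a$, and to filter $E$. A round thus takes $\tilde O(\mu)$ time, and $\mathbb E\mu=\tilde O(M)$.

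Steps (A) and (C) take $\tilde O(M)$ expected time. In (D), the boxes have expected total size $O(N\log n/K)$, so the expected time is $O(M)$. Step (E) takes $O(r+\lambda)$ expected time per terminal.

#### 4.4.2 Correctness

**Lemma 4.6.** *W.h.p., the ends of every arc are connected in $H$.*

*Proof.* Each time a ball grows, its number $e$ of internal sampled arcs becomes at least $2e+1$. A large cluster therefore contains at least $2^h-1\ge2K\Delta$ arcs, and so at least $2K$ roots. The hubs are independent of the clusters. By Observation 2.3, w.h.p. every large cluster of every round contains a hub. Assume this, and assume that the algorithm of Lemma 3.3 succeeds.

An arc that is never deleted has its own link. Consider an arc deleted in some round.

Suppose its ends have leaders of equal color. Each end is joined to its leader by at most $h$ sampled arcs, whose links are in $H$. The leaders are therefore equal or twins. In either case the ends are connected in $H$.

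Otherwise both ends are flagged. Each is then joined to a hub by at most $2h+1$ sampled arcs. The two hubs are joined by at most $4h+3$ arcs, and hence by a walk in $F$ of length at most $L$. Step (D) connects them. ∎

A path in a component with at least $2r$ cells maps under $\rho$ to a walk in the root graph. So by Lemma 4.6, the terminals of such a component are connected in $H$. Step (E) handles the smaller components directly. We have proved the following.

**Lemma 4.7.** *Let $F$ be a labeled set for an $O(\lambda)$-bit labeling, and let $T\subseteq F$. In $\tilde O(M+|T|\log n)$ expected time one can compute a graph of links in which, w.h.p., any two terminals that are connected in $F$ are connected.*

## 5 Computing Optimal Fréchet Paths

### 5.1 Algorithm

A full binary search for $z^*$ would lose the logarithm we have saved. We stop the search early and treat the undecided cells explicitly.

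The procedure **solve**$(z^-,z^+)$ takes thresholds $z^-\preceq z^+$. We allow $\pm\infty$, for which Lemma 2.2 is trivial.

1. Apply Lemma 2.2 to both thresholds and concatenate the labels. Let $F=A_{z^-}$. Enumerate $A'_{z^+}\setminus F$ box by box, and test its cells to obtain $U=F_{z^+}\setminus F$.
2. Let $T$ consist of the cells of $F$ that are adjacent to $U$ or equal to $s$ or $t$. Compute the graph $H$ of Lemma 4.7, and give its links weight $-\infty$.
3. Add the cells of $U$ and every edge from $U$ to $U\cup F$. The weight of such an edge is its largest end in $U$, in the order $\preceq$.
4. Return a path from $s$ to $t$ that minimizes the largest weight, or report that there is none. This takes linear time in the size of the graph [Cam78].

The main algorithm draws $q=\log^2n$ independent uniformly random cells, sorts them, and adds $\pm\infty$. By binary search it finds consecutive members with $z^-\prec z^*\preceq z^+$. To test whether $z^*\preceq z$, it checks whether **solve**$(z,z)$ finds a path. Finally, it calls **solve**$(z^-,z^+)$ and concatenates the strings along the returned path.

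### 5.2 Analysis

**Lemma 5.1.** *W.h.p., **solve**$(z^-,z^+)$ returns a path if and only if $z^*\preceq z^+$, and this path gives an optimal walk when $z^-\prec z^*\preceq z^+$. The expected running time is $\tilde O(M+|F_{z^+}\setminus F_{z^-}|\log n)$.*

*Proof.* Every path in the constructed graph expands to a walk in $F\cup U=F_{z^+}$. Conversely, suppose $z^*\preceq z^+$ and take an optimal walk. Each maximal part of it in $F$ begins and ends at terminals, so w.h.p. it can be replaced by a path in $H$. The result is a path whose weights are at most $z^*$. The returned path therefore expands to a walk in $F\cup F_{z^*}$, and this set equals $F_{z^*}$ when $z^-\prec z^*$.

By Lemma 2.2, step 1 enumerates at most $|F_{z^+}\setminus F_{z^-}|+O(N/\log^2n)$ cells. Since $|T|=O(|U|+1)$, the time bound follows from Lemma 4.7. ∎

The binary search makes $O(\lambda)$ calls, each of expected cost $\tilde O(M)$. Suppose their answers are correct. A cell $j$ ranks away from $z^*$ lies in the sample interval containing $z^*$ with probability at most $(1-j/N)^q$. So this interval contains $O(N/q)$ cells in expectation, and the last call also costs $\tilde O(M)$.

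If an answer is wrong, the last call costs $\tilde O(N\log n)$. This happens with polynomially small probability and does not affect the expectation. Together with Lemma 2.1, this proves our main result.

**Theorem 5.2.** *Fix $k\ge2$ and $d$. Let $\mathcal C_1,\dots,\mathcal C_k$ be complexes in $\mathbb R^d$ of size at most $n$, with start and end vertices. Let the cost be semi-algebraic and convex on each product of simplices. There is an algorithm that runs in expected time*
$$n^k(\log\log n)^{O(1)}/\log n$$
*and w.h.p. returns an optimal motion, together with a tuple of simplices whose elevation is its cost. The motion is given as a packed string of moves, from which its vertices can be read in constant time each.*

*In particular, paths of minimum Fréchet distance in two complexes can be computed in $n^2(\log\log n)^{O(1)}/\log n$ expected time.*

As in [HR12], reading a vertex counts the minimization of $f$ over one product of simplices as a constant-time operation.

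### 5.3 Applications

For $k=2$, the theorem gives subquadratic algorithms for the problems of thick paths, wiring and planar motion planning in [HR12].

The other costs considered there are the radius of the smallest enclosing ball, the maximum, average or positively weighted sum of pairwise distances, and the perimeter of the planar convex hull. Their convexity is established in [HR12], and all are semi-algebraic for fixed $k$ and $d$.

**Corollary 5.3.** *The weak Fréchet mean of $k$ curves, the optimal walk of a pack of dogs, and the motion of minimum perimeter can be computed within the bound of Theorem 5.2, in the same representation.*

## 6 Lower Bounds

The *diameter cost* is $\max_{i,j}\|p_i-p_j\|$. For $k=2$ it gives the Fréchet problem.

### 6.1 Length of the Motion

**Lemma 6.1.** *For every $\eta>0$ there are $k$ cycles of size $O(n)$ in the plane whose optimal diameter cost is at most $\eta$, while every motion of cost less than $1$ needs $\Omega(n^k)$ moves.*

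*Proof.* Choose distinct primes $q_1,\dots,q_k=\Theta(n)$, and let $P=\prod_iq_i$ and $m=\lfloor P/2\rfloor$. The $i$th cycle has $3q_i$ vertices. Its vertex $j$ lies on the ray from the origin of angle $2\pi j/3$, and its vertices have distinct norms in $[1,1+\eta]$. The start is vertex $0$ and the end is vertex $3m\bmod 3q_i$.

If all agents stay on a common ray while it makes $m$ turns, the cost is at most $\eta$. Conversely, every agent is always at distance at least $1/2$ from the origin. So in a motion of cost less than $1$, no two agents are ever on opposite rays, and all make the same net number $m'$ of turns. Their destinations force $m'\equiv m\pmod P$, and hence $|m'|\ge m$. One move accounts for at most a third of a turn. ∎

A word holds $O(\log n)$ moves, so writing out the string of moves takes $\Omega(n^k/\log n)$ time. For this form of output, Theorem 5.2 is optimal up to its $\log\log n$ factors.

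### 6.2 Costs Given by an Oracle

**Lemma 6.2.** *Suppose $f$ is accessible only by queries that reveal it on one product of simplices. Then computing the optimal cost needs $\Omega(n^k)$ queries, even with randomization.*

*Proof.* Let $\mathcal C_1$ consist of $n$ internally disjoint two-edge paths from the start to the end. Let each other complex be a star with $n$ leaves, whose center is both start and end. Write $b_v$ for the barycentric coordinate of a vertex $v$. Let $f_0$ be the sum of $b_v$ over the middle vertices of $\mathcal C_1$. Its optimal cost is $1$.

For a tuple $\tau$ of one middle vertex and one leaf of each star, put $f_\tau=f_0-\frac12\min_{v\in\tau}b_v$. This is convex on each product of simplices. Its optimal cost is at most $1/2$, since the first agent can cross while the others wait at their leaves.

The functions $f_\tau$ and $f_0$ differ only on products that contain $\tau$. Each product contains at most one of the $n^k$ tuples. Distinguishing $f_0$ from a random $f_\tau$ therefore takes $\Omega(n^k)$ queries. ∎

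### 6.3 Computing Only the Value

The next lemma adapts the classical reductions to automata intersection [Koz77, KLV03].

**Lemma 6.3.** *Suppose that, for some $k\ge2$ and $0<\gamma<1$, the optimal diameter cost of $k$ one-dimensional complexes in $\mathbb R^3$ can be computed in $O(n^{k-\gamma})$ time. Then a deterministic Turing machine with a read-only input of length $\ell$ and a binary work tape of $S$ cells can be simulated in $2^{(1-\gamma/k)S}(\ell S)^{O(1)}$ time.*

*Proof.* We may assume that there is one accepting configuration and that it is halting. A *control* consists of the state and the head positions. Form a graph on the controls, with an edge $(c,b)$ from each nonhalting control $c$ to its successor when the scanned work bit is $b$. Subdivide each edge twice, and embed this graph in $\mathbb R^3$ by placing its vertices on the moment curve.

Split the tape into $k$ nearly equal blocks. Complex $i$ has a vertex $(c,u)$, located at $c$, for every control $c$ and every content $u$ of block $i$. Consider each edge $(c,b)$ consistent with $u$, meaning that the head is outside block $i$ or scans $b$ in $u$. Add a copy of this edge from $(c,u)$ to the updated pair. The complexes have size $2^{S/k}(\ell S)^{O(1)}$. Their start and end vertices come from the initial and accepting configurations. Keep only the component of each start vertex, and reject if it misses the end vertex.

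Positions of diameter zero over a control are configurations, and those over an edge $(c,b)$ form the steps between configurations. Thus a motion of cost zero exists exactly when the initial and accepting configurations are connected in the undirected configuration graph. Every configuration has at most one successor, so this happens exactly when the machine accepts. ∎

## 7 Conclusions

The product structure of the cell graph is enough to save almost a logarithmic factor, even when the complexes have no small separators.

**Running Time.** We have not tried to minimize the power of $\log\log n$, and we do not know whether it can be removed. Lemma 6.1 does not apply to the value alone, or to more compressed descriptions of the motion. For these, further logarithmic savings remain open, and Lemma 6.3 shows what a polynomial saving would imply.

**Randomization.** Every returned motion is valid. The only possible error is a connection missed in step (D) of Section 4.3. We do not know a deterministic or Las Vegas algorithm with the same running time.
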